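\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Large minimal traces in cubic orders]{Large minimal traces of indecomposable integers in cubic orders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tinkov\'a proved that an additively indecomposable integer in a totally real cubic order can have arbitrarily large minimal trace with respect to the totally positive elements of the codifferent. We give a one-page proof of this theorem, starting from the definitions. The main step uses only the concavity of a quadratic polynomial. Together with a theorem of Hooley, the same argument gives the result for maximal orders.
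\end{abstract}

\maketitle

\section{Introduction}

A totally positive integer of a totally real number field is called \textit{indecomposable} if it is not a sum of two totally positive integers. Such elements are hard to represent by quadratic forms, which makes them a basic tool in the theory of universal forms. They occur in Siegel's work on sums of squares \cite{Si}, and Blomer and Kala \cite{BK} used them to find real quadratic fields over which universal forms need many variables. A survey is given in \cite{Ka}.

The usual way to recognize an indecomposable element $\alpha$ of an order $\O$ is to find a totally positive element $\delta$ of the codifferent with $\Tr(\alpha\delta)=1$. This leads to the \textit{minimal trace} $\min_{\delta\in\O^{\vee,+}}\Tr(\alpha\delta)$; the notation is explained in Section \ref{Sec:Prelim}. In real quadratic fields, whose indecomposable integers were described by Dress and Scharlau \cite{DS}, Kala and Tinkov\'a \cite{KT} showed that the minimal trace of an indecomposable integer is always $1$. They also obtained the bound $2$ for the orders generated by a root of $x^3-ax^2-(a+3)x-1$ in the simplest cubic fields. Tinkov\'a then discovered that no bound holds for all cubic orders.

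\begin{theorem}[{\cite[Theorem 1.1]{Ti}}] \label{thm:main}
Given any $n\in\N$, one can find a totally real cubic unit $\rho$ and an element $\alpha$, indecomposable in $\Z[\rho]$, with
\[
\min_{\delta\in\Z[\rho]^{\vee,+}}\Tr(\alpha\delta)>n.
\]
\end{theorem}

The difficult part is indecomposability, since the conclusion itself rules out the usual way of proving it. In \cite[Section 5]{Ti}, the candidates are obtained from Thomas' fundamental units \cite{Th} and the fundamental domain of Thomas and Vasquez \cite{ThV}. Their possible summands are then parametrized by means of the codifferent and excluded by several pages of case analysis, with three orders checked by computer.

Kala and Man \cite[Theorem 2.7]{KM} later simplified the determination of indecomposable integers in cubic fields. Their method takes as input the faces of the \textit{sail}, i.e., of the boundary of the convex hull of the totally positive integers. To reach Theorem \ref{thm:main} in this way, one still has to exhibit faces at large integer distance from the origin, prove that they are faces, and bound the traces from below.

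Our proof needs neither the unit group nor the sail, and it uses no description of the codifferent. We take
\[
\rho^3-(n+1)^2\rho^2+1=0,\qquad \alpha=\rho^2-(n^2+n+1)\rho+n+1.
\]
The point of this choice is that $\alpha$ is a \textit{monic} quadratic polynomial in $\rho$. In any decomposition of $\alpha$, one summand is therefore a concave polynomial in $\rho$, and this forces it to be too large at the middle conjugate of $\rho$. The bound on the trace follows by looking at the sign of the integer $\Tr(\rho\delta)$.

After a change of generator, this $\alpha$ is one of Tinkov\'a's elements, and our trace estimate is a condensed form of hers (see the end of Section \ref{Sec:orders}). What is new is the choice of generator and the concavity argument, which replace the work of \cite[Subsection 5.1]{Ti}. We do not treat the full list of indecomposable integers or the norm bounds of \cite{Ti}, as Theorem \ref{thm:main} does not require them.

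At no extra cost, the coefficient $(n+1)^2$ can be replaced by almost any positive integer. This gives the following strengthening, of which we know no earlier proof; in \cite[Section 5]{Ti}, the maximality of the orders is only examined numerically.

\begin{theorem} \label{thm:maximal}
For every $n\in\N$, there are infinitely many totally real cubic fields $K$ whose ring of integers $\O_K$ contains an indecomposable element $\alpha$ with
\[
\min_{\delta\in\O_K^{\vee,+}}\Tr(\alpha\delta)>n.
\]
\end{theorem}

Section \ref{Sec:Prelim} fixes the notation. Section \ref{Sec:orders} contains the whole proof of Theorem \ref{thm:main}, which relies on no cited result. In Section \ref{Sec:maximal}, we deduce Theorem \ref{thm:maximal} with the help of Hooley's theorem on square-free values of cubic polynomials.

\section{Preliminaries} \label{Sec:Prelim}

We write $\N=\{1,2,\dots\}$. Let $\O$ be an order in a totally real number field $K$, and let $\Tr$ be the trace from $K$ to $\Q$. An element of $K$ is \textit{totally positive} if all its images in $\R$ are positive, and $\O^{+}$ is the set of such elements of $\O$. An element of $\O^{+}$ is \textit{indecomposable} in $\O$ if it is not a sum of two elements of $\O^{+}$.

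The \textit{codifferent} $\O^{\vee}$ consists of those $\delta\in K$ for which $\Tr(\beta\delta)\in\Z$ whenever $\beta\in\O$. Its totally positive elements form the set $\O^{\vee,+}$, which contains $1$. A totally positive element has positive trace, so
\begin{equation} \label{eq:positive}
\Tr(\beta\delta)\geq 1\qquad\text{for all }\beta\in\O^{+}\text{ and }\delta\in\O^{\vee,+}.
\end{equation}

\section{Orders generated by a root of \texorpdfstring{$x^3-mx^2+1$}{x3-mx2+1}} \label{Sec:orders}

Throughout this section, $n,k,m\in\N$ satisfy
\begin{equation} \label{eq:param}
(k-1)^2+2n<m\leq k^2.
\end{equation}
In particular, $m>2n$ and $k>n$. For Theorem \ref{thm:main}, the case $k=n+1$, $m=k^2$ is enough.

Let $\rho$ be a root of $f(x)=x^3-mx^2+1$. Since $f(0)=1$ and $f(\pm1)<0$, the polynomial $f$ has no rational root, so it is irreducible, and it has three real roots
\[
\rho_1<0<\rho_2<1<\rho_3.
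\]
For $\beta\in\Q(\rho)$, we denote by $\beta_i$ the image of $\beta$ under $\rho\mapsto\rho_i$. The equation $f(\rho)=0$ gives
\[
\rho^{-2}=m-\rho\qquad\text{and}\qquad\rho^{-1}=m\rho-\rho^2,
\]
so $\rho$ is a unit of $\Z[\rho]$.

The element $\varepsilon=k-\rho^{-1}\in\Z[\rho]$ is totally positive, because $\rho_1<0$ and $\rho_i^{-2}=m-\rho_i<k^2$ for $i=2,3$. We define $\alpha\in\Z[\rho]$ by the two equal expressions
\begin{equation} \label{eq:alpha}
\alpha=\varepsilon+n\rho=k+\rho^2-(m-n)\rho.
\end{equation}
The first shows that $\alpha_2,\alpha_3>0$, and the second shows that $\alpha_1>0$. Hence $\alpha\in\Z[\rho]^{+}$.

\subsection{Indecomposability}

We compare the middle conjugate of $\alpha$ with that of a possible summand.

\begin{prop} \label{prop:indec}
The element $\alpha$ is indecomposable in $\Z[\rho]$.
\end{prop}

\begin{proof}
By \eqref{eq:param}, we have $\rho_2^{-2}=m-\rho_2>m-1\geq(k-1)^2+2n$. Thus the number $s=\rho_2^{-1}-n\rho_2$ is positive, and $s^2>\rho_2^{-2}-2n>(k-1)^2$. It follows that
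\[
\alpha_2=k-s<1.
\]

Suppose that $\alpha=p(\rho)+q(\rho)$ with both summands totally positive, where $p,q\in\Z[x]$ have degree at most $2$. By \eqref{eq:alpha}, the coefficients of $x^2$ in $p$ and $q$ are integers with sum $1$. One of them, say that of $p$, is therefore at most $0$. Then $p$ is concave, so its minimum on any closed interval is attained at an endpoint.

Applied to $[\rho_1,\rho_3]$, this shows that the integers $p(0)$ and $p(1)$ are positive, hence at least $1$. Applied to $[0,1]$, it then gives $p(\rho_2)\geq 1$. Thus $\alpha_2=p(\rho_2)+q(\rho_2)>1$, a contradiction.
\end{proof}

\subsection{Minimal traces}

The two expressions in \eqref{eq:alpha} also give the bound on the trace.

\begin{prop} \label{prop:trace}
We have $\Tr(\alpha\delta)>n$ for every $\delta\in\Z[\rho]^{\vee,+}$.
\end{prop}

\begin{proof}
The number $t=\Tr(\rho\delta)$ is an integer, and \eqref{eq:positive} applies to $\varepsilon$, $1$ and $\rho^2$. If $t\geq 1$, then
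\[
\Tr(\alpha\delta)=\Tr(\varepsilon\delta)+nt\geq 1+n.
\]
If $t\leq 0$, then
\[
\Tr(\alpha\delta)=k\Tr(\delta)+\Tr(\rho^2\delta)-(m-n)t\geq k+1>n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=n+1$ and $m=(n+1)^2$. Then \eqref{eq:param} holds, and Propositions \ref{prop:indec} and \ref{prop:trace} show that $\rho$ and $\alpha$ have the required properties.
\end{proof}

Let us make the relation to \cite{Ti} precise. If $m=k^2$, then $\varepsilon(2k-\varepsilon)=k^2-\rho^{-2}=\rho$. Hence $\Z[\rho]=\Z[\varepsilon]$ and $\varepsilon(\varepsilon-k)(\varepsilon-2k)=1$. This is the order with $(a,b)=(k,2k)$ in \cite[Section 5]{Ti}, and $\alpha=(2kn+1)\varepsilon-n\varepsilon^2$ is the element labelled there by $(v,w)=(0,n)$. The idea of testing $\delta$ against $1$, $\varepsilon$ and $\rho^2=(\varepsilon-k)^{-2}$ comes from the proof of \cite[Proposition 5.4]{Ti}.

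\section{Maximal orders} \label{Sec:maximal}

To pass to full rings of integers, we choose $m$ so that the discriminant $4m^3-27$ of $f$ is square-free. We use the following result.

\begin{theorem}[Hooley \cite{Ho}] \label{thm:hooley}
Let $F\in\Z[x]$ be an irreducible cubic polynomial whose values at integers have no common prime divisor. Then the set of $m\in\N$ for which $F(m)$ is square-free has positive density.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:maximal}]
Fix $n$, and for $m\in\N$ put $k=\lceil\sqrt m\,\rceil$. Then \eqref{eq:param} fails only if $(k-1)^2<m\leq(k-1)^2+2n$. This happens for at most $2n\lceil\sqrt X\,\rceil$ values $m\leq X$, so \eqref{eq:param} holds for a set of $m$ of density $1$.

The polynomial $F(x)=4x^3-27$ is irreducible, since $27/4$ is not a rational cube, and the values $F(0)=-27$ and $F(1)=-23$ are coprime. By Theorem \ref{thm:hooley}, there are thus infinitely many $m$ for which \eqref{eq:param} holds and $4m^3-27$ is square-free. For such $m$ and $K=\Q(\rho)$, the equality
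\[
4m^3-27=[\O_K:\Z[\rho]]^2\operatorname{disc}(K)
\]
gives $\O_K=\Z[\rho]$ and $\operatorname{disc}(K)=4m^3-27$. These fields are therefore pairwise non-isomorphic, and Propositions \ref{prop:indec} and \ref{prop:trace} provide the required element in each of them.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BK} V. Blomer and V. Kala, \textit{Number fields without $n$-ary universal quadratic forms}, Math. Proc. Cambridge Philos. Soc. 159, 239--252 (2015).

\bibitem{DS} A. Dress and R. Scharlau, \textit{Indecomposable totally positive numbers in real quadratic orders}, J. Number Theory 14, 292--306 (1982).

\bibitem{Ho} C. Hooley, \textit{On the power free values of polynomials}, Mathematika 14, 21--26 (1967).

\bibitem{Ka} V. Kala, \textit{Universal quadratic forms and indecomposables in number fields: A survey}, Commun. Math. 31(2), 81--114 (2023).

\bibitem{KM} V. Kala and S. H. Man, \textit{Sails for universal quadratic forms}, arXiv:2403.18390.

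\bibitem{KT} V. Kala and M. Tinkov\'a, \textit{Universal quadratic forms, small norms, and traces in families of number fields}, Int. Math. Res. Not. IMRN 2023, 7541--7577 (2023).

\bibitem{Si} C. L. Siegel, \textit{Sums of $m$-th powers of algebraic integers}, Ann. of Math. 46, 313--339 (1945).

\bibitem{Th} E. Thomas, \textit{Fundamental units for orders in certain cubic number fields}, J. Reine Angew. Math. 310, 33--55 (1979).

\bibitem{ThV} E. Thomas and A. T. Vasquez, \textit{On the resolution of cusp singularities and the Shintani decomposition in totally real cubic number fields}, Math. Ann. 247, 1--20 (1980).

\bibitem{Ti} M. Tinkov\'a, \textit{Trace and norm of indecomposable integers in cubic orders}, Ramanujan J. 61, 1121--1144 (2023). Statement numbers refer to the May 2021 version, arXiv:2105.04204.

\end{thebibliography}

\end{document}
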